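\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\td}{\tilde d}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}

\title[Non-positive curvature and integrability]{Non-positive curvature and integrability of almost K\"ahler 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Goldberg conjecture for 4-manifolds of non-positive sectional curvature. This follows from an integral inequality valid on every compact almost K\"ahler 4-manifold with $J$-invariant Ricci tensor. In contrast with the case of non-negative scalar curvature, the Einstein condition cannot be replaced by $\delta W^+=0$. We also disprove the conjecture of Dr\u{a}ghici, Li and Zhang that three independent closed $J$-anti-invariant 2-forms on a compact 4-manifold force $J$ to be integrable.
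\end{abstract}
\maketitle

\section{Introduction}

An {\it almost K\"ahler structure} $(g,J,\Om)$ consists of a Riemannian metric $g$ and an orthogonal almost complex structure $J$ for which $\Om=g(J\cdot,\cdot)$ is closed. It is {\it strictly} almost K\"ahler if $J$ is not integrable. Goldberg \cite{Go} conjectured that a compact Einstein manifold carries no strictly almost K\"ahler structure. Sekigawa \cite{Se} proved this when the scalar curvature $s$ is non-negative.

Blair and Ianus \cite{BI} considered the weaker condition
\begin{equation}\label{crit}
\Ric(J\cdot,J\cdot)=\Ric(\cdot,\cdot),
\end{equation}
which describes the critical points of the total scalar curvature among the metrics compatible with $\Om$. No compact strictly almost K\"ahler solution of (\ref{crit}) is known in dimension four, and there is none with $s\ge0$ \cite{Dr2}.

For negative scalar curvature, the classical four-dimensional results require some component of the curvature to vanish. They cover constant curvature \cite{OS,Arm1}, and Einstein metrics for which $\Om$ is a root of the Weyl tensor \cite{AA}. Apostolov, Armstrong and Dr\u{a}ghici \cite[Theorem 2]{AAD} proved that a compact almost K\"ahler 4-manifold satisfying (\ref{crit}) is K\"ahler if $\Om$ is an eigenform of the Weyl tensor, that is, if the $J$-anti-invariant part $\rho_*''$ of $R(\Om)$ vanishes.

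Our main result makes no such assumption. On the open set $U$ where $\na J\neq0$, the {\it K\"ahler nullity} $D=\{X:\na_XJ=0\}$ and its orthogonal complement $D^\perp$ are fields of complex lines. We write $K(P)$ for the sectional curvature of a plane $P$.

\begin{theo}\label{thm1}
A compact strictly almost K\"ahler 4-manifold with $J$-invariant Ricci tensor satisfies
\begin{equation}\label{main}
\int_U\big(2K(D^\perp)-K(D)\big)\,d\mu>\frac12\int_M|\na\Om|^2\,d\mu .
\end{equation}
Hence a compact almost K\"ahler 4-manifold with $J$-invariant Ricci tensor is K\"ahler if $2K(P)\le K(P^\perp)$ for every complex line $P$.
\end{theo}

The last condition holds, for instance, when the holomorphic sectional curvature is negative and pointwise $\frac12$-pinched. For an Einstein metric $K(P)=K(P^\perp)$, and we obtain a counterpart of Sekigawa's theorem in negative curvature.

\begin{cor}\label{cor1}
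An Einstein almost K\"ahler 4-manifold is K\"ahler in each of the following cases:
\begin{enumerate}
\item[\rm(i)] it is compact, with non-positive holomorphic sectional curvature;
\item[\rm(ii)] it is compact, and no eigenvalue of $W^-$ exceeds $-s/3$;
\item[\rm(iii)] it is complete, of finite volume and of non-positive sectional curvature.
\end{enumerate}
\end{cor}

We do not settle the Goldberg conjecture, or the question of Blair and Ianus, without a curvature bound.

LeBrun \cite{LeB} showed that in dimension four Sekigawa's theorem survives when the Einstein condition is weakened to $\delta W^+=0$. Nothing similar holds for Corollary \ref{cor1}.

\begin{theo}\label{thm2}
Let $(M,g_0,I)$ be a compact K\"ahler--Einstein surface with $s<0$ and $p_g>0$. Then $(g_0,I)$ is a $C^\infty$ limit of strictly almost K\"ahler structures with $\delta W^+=0$ and $W^+$ nowhere zero.
\end{theo}

Applied to a ball quotient, this gives examples of negative sectional curvature that satisfy the pinching condition of Theorem \ref{thm1}. The compact strictly almost K\"ahler examples with $\delta W^+=0$ previously known to us have $W^+\equiv0$ \cite{Kim}.

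Our last result concerns a cohomological criterion for integrability. Let $h_J^-$ be the dimension of the space of closed $J$-anti-invariant real 2-forms; on a compact complex surface it equals $2p_g$. Dr\u{a}ghici, Li and Zhang \cite{DLZ} conjectured that on a compact 4-manifold $h^-_J\ge3$ implies the integrability of $J$. Hind and Tomassini \cite{HT} showed that compactness is needed. The conjecture is false, and the first counterexample comes from the ansatz for the local models of \cite{AAD}.

\begin{theo}\label{thm3}
{\rm(i)} If $\Sigma$ is a compact surface of genus $k\ge1$, then $\Sigma\times T^2$ carries strictly almost K\"ahler structures with $h_J^-=2k$.

{\rm(ii)} The complex structure of any compact complex surface with $p_g\ge2$ is a $C^\infty$ limit of non-integrable almost complex structures with $h^-_J\ge3$.
\end{theo}

Part (ii) provides simply connected counterexamples, for instance on a quintic surface. Part (i) also contradicts the almost K\"ahler case of the conjecture, which was announced in \cite{LU}.

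To prove Theorem \ref{thm1} we use, as in \cite{AAD}, the splitting $D\oplus D^\perp$ and the 2-jet of $\Om$. When $\rho_*''\ne0$ the distribution $D$ is not involutive, and the local classification of \cite{AAD} is not available. We construct instead two vector fields on $U$, homogeneous of degree zero in $\na\Om$, whose divergences are sums of squares up to curvature terms. The first controls the singularities along $M\setminus U$, and the second gives (\ref{main}). Section 2 contains the local formulae, and Sections 3, 4 and 5 the proofs of the three theorems.

\section{Elements of almost K\"ahler geometry}

\subsection{The Hermitian connection}
Let $(M,g,J,\Om)$ be an almost K\"ahler 4-manifold. Choose a local orthonormal coframe such that $\theta^1=e^1+ie^2$ and $\theta^2=e^3+ie^4$ have type $(1,0)$. We write $e^{jk}=e^j\wedge e^k$ and $\Phi=\theta^1\wedge\theta^2$. Thus
$$\Om=e^{12}+e^{34}=\tfrac i2(\theta^1\wedge\bar\theta^1+\theta^2\wedge\bar\theta^2),\qquad \Phi\wedge\bar\Phi=4\,d\mu .$$
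The $e^{jk}$, $j<k$, are orthonormal, and the inner product is extended complex bilinearly. The curvature operator $R$ is normalized to be the identity on the unit sphere.

Since $d\Om=0$, we have $\na\Om=\re(\alpha\otimes\Phi)$, where $\alpha=a_1\theta^1+a_2\theta^2$ is a $(1,0)$-form with values in the canonical bundle $K_J$. Put
$$x=|a_1|^2+|a_2|^2=\tfrac14|\na\Om|^2 .$$
Then $U=\{x>0\}$ and $D=\ker\alpha$. The canonical Hermitian connection $\tilde\na$ is given by
\begin{equation}\label{conn}
\na\theta^1=\tilde\na\theta^1+\tfrac i2\bar\alpha\otimes\bar\theta^2,\qquad
\na\theta^2=\tilde\na\theta^2-\tfrac i2\bar\alpha\otimes\bar\theta^1 .
\end{equation}
So $d\theta^j$ is the sum of the skew-symmetrization of $\tilde\na\theta^j$ and the torsion $\frac i2\bar a_j\bar\Phi$, which has no $(1,1)$-part. Let $\td$ be the exterior covariant derivative of $\tilde\na$. Regarding $\Phi$ as a $K_J^{-1}$-valued 2-form, we get
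\begin{equation}\label{dPhi}
\td\Phi=-\bar\alpha\wedge\Om .
\end{equation}

The curvature of $\na$ sends a 1-form $\beta$ to $-\sum_jR(\beta\wedge e^j)\otimes e^j$. Differentiating (\ref{conn}) and separating types, we find that the curvature of $\tilde\na$ sends $\theta^j$ to $\sum_kF^j_k\otimes\theta^k$, and that
\begin{equation}\label{curv}
F^j_k=-\tfrac12R(\theta^j\wedge\bar\theta^k)+\tfrac14\delta_{jk}\,\alpha\wedge\bar\alpha,\qquad \td\alpha=-iR(\bar\Phi).
\end{equation}
In particular $K_J$ has curvature $i\gamma$, where $\gamma=R(\Om)-\frac i2\alpha\wedge\bar\alpha$ is the canonical Chern form.

Indices $j$ and $\bar j$ after a comma denote the coefficients of $\theta^j$ and $\bar\theta^j$ in a $\tilde\na$-derivative. For a $(1,0)$-form $\beta=\sum\beta_j\theta^j$ we set $\dv\beta=\sum\beta_{j,\bar j}$ and $\Dv\beta=\re\dv\beta$. Then
\begin{equation}\label{stokes}
d(\beta\wedge\Om)=2i\,(\dv\beta)\,d\mu .
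\end{equation}

\subsection{The 2-jet of $\Om$ when the Ricci tensor is $J$-invariant}
Assume (\ref{crit}) from now until the end of Section 3. The Ricci form $\rho=\Ric(J\cdot,\cdot)$ is then closed \cite{Dr1}, and $R(\bar\Phi)$ is self-dual. By (\ref{curv}), the $(1,1)$-part of $\td\alpha$ is a multiple of $\Om$. Hence
$$a_{j,\bar k}=q\,\delta_{jk}$$
for a section $q$ of $K_J$. Put $A_{jk}=a_{k,j}$ and $v=A_{12}-A_{21}$. Taking the torsion into account,
\begin{equation}\label{dalpha}
\td\alpha=v\,\Phi+2iq\,\Om+\tfrac i2x\,\bar\Phi .
\end{equation}
Thus $R(\bar\Phi)=iv\Phi-2q\Om-\frac x2\bar\Phi$. The self-dual block of $R$ is symmetric with trace $s/4$, and the anti-self-dual part of $R(\Om)$ is the primitive part of $\rho$. Therefore
\begin{equation}\label{ROm}
R(\Om)=\rho+x\,\Om-q\,\Phi-\bar q\,\bar\Phi .
\end{equation}
In particular $\rho_*''=0$ if and only if $q=0$.

The following $(1,0)$-forms are smooth and globally defined on $M$:
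$$\xi=\sum A_{jk}\bar a_k\,\theta^j,\qquad \eta=\sum A_{kj}\bar a_k\,\theta^j,\qquad \pi=\bar q\,\alpha,\qquad \tau=\Big(\sum A_{jk}\bar a_j\bar a_k\Big)\alpha .$$
They satisfy
\begin{equation}\label{forms}
\partial x=\xi+\pi,\qquad (\xi-\eta)\wedge\Om=\tfrac i2v\,\bar\alpha\wedge\Phi,\qquad \dv\pi=\sum\overline{q_{,j}}\,a_j+2|q|^2 .
\end{equation}

The next lemma is a divergence form of the pointwise identity behind Sekigawa's integral formula. Armstrong identified that identity as a local obstruction; see \cite{AA,AD,ADM}.

\begin{Lemma}\label{lem1}
$\Dv(\eta+4\pi)=0$.
\end{Lemma}

\noindent{\it Proof.} By (\ref{ROm}), the form
$$\gamma-\rho=x\,\Om-\tfrac i2\alpha\wedge\bar\alpha-q\Phi-\bar q\bar\Phi$$
is closed. By (\ref{dPhi}) and (\ref{dalpha}), the $(2,1)$-part of its differential gives
$$\td q\wedge\Phi=(\partial x+2\bar q\alpha)\wedge\Om-\tfrac i2v\,\bar\alpha\wedge\Phi=(\eta+3\pi)\wedge\Om ,$$
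where the second equality uses (\ref{forms}). The differential of the left-hand side is
$$iq\,\gamma\wedge\Phi+\td q\wedge\bar\alpha\wedge\Om=-2i\Big(2|q|^2+\sum q_{,j}\bar a_j\Big)d\mu=-2i\,\overline{\dv\pi}\;d\mu .$$
By (\ref{stokes}), $\dv(\eta+3\pi)=-\overline{\dv\pi}$. Take real parts. $\Box$

\subsection{Commutation formulae}
At a point of $U$, choose the coframe so that $a_1=\sqrt x$ and $a_2=0$. Then $D^\perp$ is spanned by $e_1,e_2$ and $D$ by $e_3,e_4$. Put
$$K_1=K(D^\perp),\qquad K_2=K(D),\qquad L=\langle R(e^{12}),e^{34}\rangle .$$
Relation (\ref{ROm}) gives
\begin{equation}\label{ric}
\Ric(e_1,e_1)=K_1+L-x,\qquad \Ric(e_3,e_3)=K_2+L-x .
\end{equation}

\begin{Lemma}\label{lem2}
In such a coframe,
\begin{align*}
A_{11,\bar1}&=q_{,1}+\sqrt x\,\big(K_1+\tfrac12L-\tfrac34x\big),\\
A_{21,\bar2}&=\sqrt x\,\big(\tfrac12K_2+L\big),\\
A_{12,\bar2}&=q_{,1}+\sqrt x\,\big(\tfrac12L-\tfrac14x\big).
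\end{align*}
\end{Lemma}

\noindent{\it Proof.} Let $[\psi]_{j\bar k}$ be the coefficient of $\theta^j\wedge\bar\theta^k$ in a 2-form $\psi$. As the torsion has no $(1,1)$-part, the Ricci identity for $\alpha\otimes\Phi$ reads
$$A_{jl,\bar k}=q_{,j}\,\delta_{lk}-\sqrt x\,\big[F^1_l+i\gamma\,\delta_{1l}\big]_{j\bar k}.$$
By (\ref{curv}),
$$F^1_1+i\gamma=iR(2e^{12}+e^{34})+\tfrac34x\,\theta^1\wedge\bar\theta^1 .$$
Its $1\bar1$- and $2\bar2$-coefficients are $-K_1-\frac12L+\frac34x$ and $-\frac12K_2-L$. This proves the first two formulae.

The real and imaginary parts of $\theta^1\wedge\bar\theta^2$, together with $e^{12}-e^{34}$, form an orthogonal basis of $\Lambda^-$ whose elements have norm $\sqrt2$. The anti-self-dual block of $R$ has trace $s/4$, which equals $\frac12(K_1+K_2)+L-x$ by (\ref{ric}). Hence
\begin{align*}
[F^1_2]_{1\bar2}&=-\tfrac18\big\langle R(\theta^1\wedge\bar\theta^2),\bar\theta^1\wedge\theta^2\big\rangle\\
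&=-\tfrac14\Big(\tfrac s4-\tfrac12(K_1+K_2)+L\Big)=-\tfrac12L+\tfrac14x .
\end{align*}
This proves the third formula. $\Box$

\section{Proof of Theorem \ref{thm1}}

In the coframe of Section 2.3 we introduce the normalized quantities
$$t_{jk}=\frac{A_{jk}}{\sqrt x},\qquad r=\frac{\bar q}{\sqrt x},\qquad f=t_{11}+2r,$$
$$z=\frac{\re q_{,1}}{\sqrt x},\qquad m=\re(t_{11}\bar r),\qquad n=\re(t_{12}\bar t_{21}).$$
Their moduli do not depend on the choice of that coframe. We have
$$\frac\xi x=t_{11}\theta^1+t_{21}\theta^2,\quad \frac\eta x=t_{11}\theta^1+t_{12}\theta^2,\quad \frac\pi x=r\,\theta^1,\quad \frac\tau{x^2}=t_{11}\theta^1 .$$
Since $\partial x=\xi+\pi$, for any function $\chi$ of $x$ and any $(1,0)$-form $\beta$,
\begin{equation}\label{leibniz}
\Dv(\chi\beta)=\chi\Dv\beta+x\chi'\,\re\big(\beta_1\,\overline{(t_{11}+r)}+\beta_2\,\bar t_{21}\big).
\end{equation}

\begin{prop}\label{prop1}
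On $U$, the $(1,0)$-forms
\begin{align*}
Y&=\frac{\xi-2\eta-3\pi}{x}=-(f+r)\,\theta^1+(t_{21}-2t_{12})\,\theta^2,\\
X&=\frac{2\xi-6\eta-12\pi}{x}-\frac{2\tau}{x^2}=-6f\,\theta^1+(2t_{21}-6t_{12})\,\theta^2
\end{align*}
satisfy
\begin{align}
\Dv Y&=|f|^2+|t_{12}|^2+|r|^2+\tfrac34x+\tfrac12\Ric(e_3,e_3),\label{divY}\\
\Dv X&=4|f|^2+4|r|^2+2x-(2K_1-K_2).\label{divX}
\end{align}
\end{prop}

\noindent{\it Proof.} We have $(\bar a_j)_{,\bar k}=\overline{A_{kj}}$. The definitions therefore give
\begin{align*}
\dv\xi&=\sum|A_{jk}|^2+\sqrt x\,(A_{11,\bar1}+A_{21,\bar2}),\\
\dv\eta&=\sum A_{kj}\overline{A_{jk}}+\sqrt x\,(A_{11,\bar1}+A_{12,\bar2}),\\
\dv\tau&=2qxA_{11}+x^{3/2}A_{11,\bar1}+x\sum_j(A_{j1}+A_{1j})\overline{A_{1j}} .
\end{align*}
Inserting Lemma \ref{lem2} and using (\ref{forms}) and (\ref{leibniz}), we obtain
\begin{align*}
\Dv(\xi/x)&=|t_{12}|^2+|t_{22}|^2+z-m+K_1+\tfrac12K_2+\tfrac32L-\tfrac34x,\\
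\Dv(\eta/x)&=|t_{22}|^2+n+2z-m+K_1+L-x,\\
\Dv(\pi/x)&=|r|^2+z-m,\\
\Dv(\tau/x^2)&=|t_{12}|^2+n+z+K_1+\tfrac12L-\tfrac34x .
\end{align*}
(The difference of the second and fourth lines is a form of Walczak's formula \cite{Wa} for the splitting $D\oplus D^\perp$.) Consequently,
\begin{align*}
\Dv Y&=|t_{12}|^2-|t_{22}|^2-2n-6z+4m-3|r|^2-K_1+\tfrac12K_2-\tfrac12L+\tfrac54x,\\
\Dv X&=-4|t_{22}|^2-8n-24z+16m-12|r|^2-6K_1+K_2-4L+6x .
\end{align*}
On the other hand, Lemma \ref{lem1}, divided by $x$, says that
$$0=|t_{11}|^2+|t_{22}|^2+2n+6z+8|r|^2+K_1+L-x .$$
Add this relation once to $\Dv Y$ and four times to $\Dv X$. The terms in $|t_{22}|^2$, $n$ and $z$ cancel. Since $|f|^2=|t_{11}|^2+4m+4|r|^2$, what remains is (\ref{divY}), by (\ref{ric}), and (\ref{divX}). $\Box$

\vspace{0.2cm}

We now suppose that $M$ is compact and integrate these identities. No information on the structure of $M\setminus U$ is needed. For $\varepsilon>0$ put
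$$\chi=\frac{x}{x+\varepsilon},\qquad \kappa=1-\chi,$$
so that $x\chi'=\kappa\chi$. The forms $\chi Y$ and $\chi^2X$ extend smoothly to $M$ and vanish on $M\setminus U$. The derivative of a smooth tensor vanishes almost everywhere on the zero set of that tensor. Hence (\ref{stokes}) gives
\begin{equation}\label{zero}
\int_U\Dv(\chi Y)\,d\mu=\int_U\Dv(\chi^2X)\,d\mu=0 .
\end{equation}

\begin{Lemma}\label{lem3}
The function $G=|f|^2+|t_{12}|^2+|r|^2$ is integrable on $U$.
\end{Lemma}

\noindent{\it Proof.} Note that $t_{11}+r=f-r$. By (\ref{leibniz}) and (\ref{divY}),
\begin{align*}
\chi^{-1}\Dv(\chi Y)&=\Dv Y+\kappa\big(|r|^2-|f|^2+|t_{21}|^2-2n\big)\\
&=(1-\kappa)\big(|f|^2+|t_{12}|^2\big)+(1+\kappa)|r|^2+\kappa|t_{12}-t_{21}|^2\\
&\qquad+\tfrac34x+\tfrac12\Ric(e_3,e_3)\\
&\ge\chi\,G-\tfrac12\sup_M|\Ric| .
\end{align*}
By (\ref{zero}), $\int_U\chi^2G\,d\mu$ is bounded independently of $\varepsilon$. Let $\varepsilon\to0$ and use monotone convergence. $\Box$

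\vspace{0.2cm}
\noindent{\it Proof of Theorem \ref{thm1}.} By (\ref{leibniz}),
$$\chi^{-2}\Dv(\chi^2X)=\Dv X+2\kappa\big(-6|f|^2+6\re(f\bar r)+2|t_{21}|^2-6n\big).$$
Since $2|t_{21}|^2-6n\ge-\frac92|t_{12}|^2$, the right-hand side is at least $\Dv X-18\kappa G$. Thus (\ref{divX}) and (\ref{zero}) give
$$\int_U\chi^2(2K_1-K_2)\,d\mu\ge\int_U\chi^2\big(4|f|^2+4|r|^2+2x\big)\,d\mu-18\int_U\kappa\,G\,d\mu .$$
As $\varepsilon\to0$, $\kappa$ tends to zero pointwise on $U$. By Lemma \ref{lem3} and dominated convergence,
\begin{equation}\label{final}
\int_U(2K_1-K_2)\,d\mu\ge\int_U\big(4|f|^2+4|r|^2\big)\,d\mu+\frac12\int_M|\na\Om|^2d\mu .
\end{equation}
If (\ref{main}) failed, then $r$, and hence $q$, would vanish on $U$. As $q$ also vanishes on the interior of $M\setminus U$, we would have $\rho_*''\equiv0$. The structure would then be K\"ahler by the theorem of \cite{AAD} quoted in the Introduction, a contradiction. The second assertion follows by taking $P=D^\perp$. $\Box$

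\vspace{0.2cm}
\noindent{\it Proof of Corollary \ref{cor1}.} For an Einstein metric, (\ref{ric}) gives $K_1=K_2$. By (\ref{final}),
\begin{equation}\label{einstein}
\int_UK_1\,d\mu\ge2\int_Ux\,d\mu .
\end{equation}
In case (i) this forces $U=\emptyset$.

For (ii), let $\sigma=(e^{12}-e^{34})/\sqrt2$. By (\ref{ric}), $s/4=K_1+L-x$. Hence
$$\langle W^-(\sigma),\sigma\rangle+\frac s3=K_1-L+\frac s4=2K_1-x .$$
The left-hand side is non-positive, while the integral of the right-hand side over $U$ is at least $3\int_Ux\,d\mu$. Again $U=\emptyset$.

In case (iii) the sectional curvature lies in $[s/4,0]$, and the universal cover has infinite injectivity radius. Elliptic estimates on the cover, for the Einstein metric and for the harmonic form $\Om$, bound all covariant derivatives of $\Om$. For fixed $\varepsilon$, the forms $\chi Y$ and $\chi^2X$ and their divergences are therefore bounded, hence integrable. Gaffney's form of Stokes' theorem on complete manifolds \cite{Ga} gives (\ref{zero}). The proof of (\ref{final}) used compactness only through (\ref{zero}), the finiteness of the volume and the boundedness of the curvature. So (\ref{einstein}) holds, and $U=\emptyset$. $\Box$

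\section{Proof of Theorem \ref{thm2}}

We use two facts about a K\"ahler surface $(h,\omega)$ whose scalar curvature $s_h$ vanishes nowhere \cite{Der}. First, $W^+$ has eigenvalues $s_h/6$, $-s_h/12$, $-s_h/12$, and the simple eigenspace is spanned by $\omega$. Second, the metric $s_h^{-2}h$ satisfies $\delta W^+=0$. The idea is to choose $h$ so that this conformal change also normalizes a second self-dual harmonic form.

Let $\omega_0$ be the K\"ahler form of $g_0$, with $\Ric=\lambda g_0$ and $\lambda<0$. Let $\psi$ be the real part of a non-zero holomorphic 2-form. For a small function $\varphi$, denote by $h_\varphi$ the K\"ahler metric of $\omega_\varphi=\omega_0+dd^c\varphi$, and by $s_\varphi$ its scalar curvature. We seek a function $\varphi$ of mean zero and a constant $c$ such that
\begin{equation}\label{pde}
s_\varphi\,u_{\varphi,t}=c,\qquad u_{\varphi,t}=\Big(1+\frac{t^2}2|\psi|^2_{h_\varphi}\Big)^{1/4}.
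\end{equation}
For $t=0$, the pair $(\varphi,c)=(0,4\lambda)$ is a solution. The linearization there is
$$(\dot\varphi,\dot c)\longmapsto-\Delta(\Delta-2\lambda)\dot\varphi-\dot c ,$$
where $\Delta$ is the non-negative Laplacian of $g_0$. As $\lambda<0$, this is an isomorphism from $C^{4,1/2}_0\times{\mathbb R}$ onto $C^{0,1/2}$, the subscript indicating mean zero. The implicit function theorem gives solutions $(\varphi_t,c_t)$ of (\ref{pde}) for small $t$. By elliptic regularity they are smooth, and $\varphi_t\to0$ in $C^\infty$ as $t\to0$.

Put
$$g_t=u_{\varphi_t,t}^2\,h_{\varphi_t},\qquad \Om_t=\omega_{\varphi_t}+t\psi .$$
The form $\Om_t$ is closed and self-dual. Since $\psi$ is orthogonal to $\omega_{\varphi_t}$,
$$|\Om_t|^2_{g_t}=u_{\varphi_t,t}^{-4}\big(2+t^2|\psi|^2_{h_{\varphi_t}}\big)=2 .$$
So $(g_t,\Om_t)$ is an almost K\"ahler structure, and it tends to $(g_0,\omega_0)$.

By (\ref{pde}), $g_t=c_t^2s_{\varphi_t}^{-2}h_{\varphi_t}$. Hence $g_t$ satisfies $\delta W^+=0$. By conformal invariance, its $W^+$ vanishes nowhere and has simple eigenspace spanned by $\omega_{\varphi_t}$. If $(g_t,\Om_t)$ were K\"ahler, this eigenspace would be spanned by $\Om_t$, which is impossible for $t\neq0$. $\Box$

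\section{Proof of Theorem \ref{thm3}}

On a 4-manifold, a closed $J$-anti-invariant form is self-dual, hence harmonic, for every $J$-Hermitian metric. In particular it has the unique continuation property. On a compact almost K\"ahler manifold it is also orthogonal to $\Om$, so that $h_J^-\le b^+-1$.

\subsection{Torus products}
Let $(\Sigma,g_\Sigma,\Om_\Sigma)$ be a compact Riemann surface of genus $k$, and let $w$ be a non-constant smooth positive function on $\Sigma$. On $\Sigma\times T^2$, with angular coordinates $z,t$ on the torus, consider
$$g=g_\Sigma+w\,dz^2+\frac1w\,dt^2,\qquad \Om=\Om_\Sigma-dz\wedge dt .$$
This is the ansatz of \cite[Theorem 1]{AAD}, with the holomorphic function there replaced by the real function $w$. It is an almost K\"ahler structure. Its $(1,0)$-forms are spanned by those of $\Sigma$ and by $\vartheta=dt+iw\,dz$. The $(0,2)$-part of $d\vartheta$ is $-\frac1{2w}\bar\partial w\wedge\bar\vartheta$, so $J$ is not integrable.

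For a real 1-form $\beta$ on $\Sigma$, the 2-form
$$\re\big((\beta+i*\beta)\wedge\vartheta\big)=\beta\wedge dt-w\,(*\beta)\wedge dz$$
is $J$-anti-invariant. It is closed exactly when $d\beta=0$ and $d(w*\beta)=0$. Every class in $H^1(\Sigma,{\mathbb R})$ contains a solution of these equations, namely the minimizer of $\int_\Sigma w|\beta|^2\,\Om_\Sigma$. Thus $h_J^-\ge2k$. As $b^+=2k+1$, equality holds. This proves (i).

\subsection{Local deformations of complex surfaces}
Let $\Psi$ and $\Psi'$ be linearly independent holomorphic 2-forms on a compact complex surface $M$. Then $\Psi'=\zeta\Psi$ for a non-constant meromorphic function $\zeta=u_1+iu_2$. Choose a small ball $B$ on which $\Psi\neq0$ and on which $\zeta$ is part of a system of holomorphic coordinates $(\zeta,y)$.

The closed forms $\psi_1=\re\Psi$, $\psi_2=-\im\Psi$ and $\psi_3=\re\Psi'$ are linearly independent over ${\mathbb R}$ on every open set. On $B$ they satisfy $\psi_3=u_1\psi_1+u_2\psi_2$.

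Fix a non-zero real function $\varphi$ with compact support in $B$, and write $\varphi_{jl}=\partial^2\varphi/\partial u_j\partial u_l$. On $B$ define
$$\psi_j^t=\psi_j+t\sum_{l=1}^2d\varphi_{jl}\wedge du_l\quad(j=1,2),\qquad \psi_3^t=u_1\psi_1^t+u_2\psi_2^t ,$$
and extend these forms by $\psi_1,\psi_2,\psi_3$ outside $B$. The first two are closed. So is the third, because the symmetry of $\varphi_{jl}$ gives
$$d\psi_3^t=d\psi_3+t\sum_{j,l}du_j\wedge d\varphi_{jl}\wedge du_l=0 .$$

For small $t$, the wedge product is definite on the plane spanned by $\psi_1^t$ and $\psi_2^t$ at each point of $B$. Such a plane is the space of anti-invariant forms of an almost complex structure, unique up to sign. We thus obtain almost complex structures $J_t$ on $M$. They agree with the original complex structure outside $B$, and converge to it smoothly as $t\to0$. The three forms $\psi_j^t$ are $J_t$-anti-invariant and independent, so $h^-_{J_t}\ge3$.

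Suppose that $J_t$ is integrable. Then the $(2,0)$-form $\Theta$ with real part $\psi_1^t$ is closed. The form $\im\Theta+\psi_2^t$ is closed, is $J_t$-anti-invariant and vanishes outside $B$, so it is zero. Hence $\psi_1^t-i\psi_2^t=\Theta$ has square zero. On the other hand,
$$\psi_1^t-i\psi_2^t=\Psi+2t\big(d\varphi_{\zeta\zeta}\wedge d\zeta+d\varphi_{\zeta\bar\zeta}\wedge d\bar\zeta\big),$$
so that
$$(\psi_1^t-i\psi_2^t)^2=4t\,\varphi_{\zeta\bar\zeta\bar y}\;\Psi\wedge d\bar y\wedge d\bar\zeta+O(t^2).$$
The function $\varphi_{\zeta\bar\zeta\bar y}$ is not identically zero. Otherwise $\varphi_{\zeta\bar\zeta}$ would be holomorphic in $y$ with compact support, hence zero; then $\varphi$ would be harmonic in $\zeta$ with compact support, hence zero. Therefore $J_t$ is not integrable for small $t\neq0$. This proves (ii). $\Box$

\end{document}
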